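# Planar Diameter Improvement via Embedding into Graph Products

Claude

*Autonomous unpublished manuscript*

## Abstract

Planar Diameter Improvement asks whether edges can be added to a planar graph so that it stays planar and has diameter at most $d$. Dejter and Fellows introduced the problem in 1993. Graph minor theory shows that a polynomial-time algorithm exists for each fixed $d$, but does not exhibit one, and the NP-hardness of the problem has been open. We give an explicit algorithm that solves the problem, and finds the edges, in time $2^{2^{\mathrm{poly}(d)}}n$. To do so, we show that every solvable instance has a solution that is a minor of the strong product of the input, extended by one universal vertex, with a clique whose size depends only on $d$. We also prove that the problem is NP-complete, and that under the Exponential Time Hypothesis it has no $2^{o(d)}n^{O(1)}$-time algorithm.

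## 1 Introduction

A *completion* of a planar graph $G$ is a planar graph that contains $G$ and has the same vertices. In **Planar Diameter Improvement** we are given $G$ and a positive integer $d$, and must decide whether some completion has diameter at most $d$. The embedding is not prescribed, and any number of edges may be added. In terms of network design, we want to bring all nodes within $d$ hops of each other without crossing any links.

Dejter and Fellows [7] observed that, for fixed $d$, the yes-instances form a minor-closed class. The problem is therefore solvable in polynomial time by testing for a finite, but unknown, list of forbidden minors. It has become a standard example of nonconstructive fixed-parameter tractability [9]. Two questions have been asked repeatedly [4, 8, 15, 17]: is there an explicit fixed-parameter algorithm, and is the problem NP-hard when $d$ is part of the input?

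### 1.1 New Results

We answer both questions positively. Theorem 13 gives a single algorithm that, for every planar graph with $n$ vertices and every $d$, finds a completion of diameter at most $d$ or reports that none exists, in time $2^{2^{\mathrm{poly}(d)}}n$. It does not use the Graph Minor Theorem. Theorem 12 shows that the problem is NP-complete, even for 3-connected inputs.

The algorithm builds on an idea of Eppstein and Havvaei [11]. Monadic second-order logic cannot quantify over vertices and edges that are missing from its input. To recognize leaf powers, they proved that the missing tree can be placed inside a product of the input with a small graph, and searched for it there.

Our missing object is a set of edges, possibly linearly many, whose ends may be far apart in $G$. An arbitrary solution need not fit into a bounded product, so we must first change it. The ingredients are:

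- A bounded set of *hubs*, such that preserving distances to the hubs preserves the diameter bound.
- A proof that, in all but boundedly many disjoint discs of a plane graph, two boundary vertices suffice for reaching the hubs.
- Exchange operations that redraw the edges in such a disc, or move its contents elsewhere.
- An embedding of the resulting completion into a graph product.

Courcelle's theorem on the product gives a first algorithm, and dynamic programming gives the stated time bound. The hardness proof is independent of the embedding.

### 1.2 Related Work

The closest earlier results that we know concern restrictions or variants of the problem.

- Cohen et al. [4] solved the outerplanar analogue in polynomial time.
- Golovach, Requilé and Thilikos [15] studied embedded graphs with budgets on the number of new edges. They proved those variants NP-complete, and fixed-parameter tractable when the number of new edges per face is a second parameter.
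- De Oliveira Oliveira [8] obtained time $f(d)\,2^{O(\Delta d)}n^{O(d)}$ for connected graphs of maximum degree $\Delta$.
- Lokshtanov, de Oliveira Oliveira and Saurabh [17] obtained time $f(d)\,n^{O(d)}$ when the embedding is prescribed.

Courcelle and Sénizergues [6] showed how to compute the forbidden minors of a minor-closed class given by a hyperedge-replacement grammar. This suggests another route to a uniform algorithm, but we know of no explicit time bound from it.

Our hub lemma is a special case, with a short direct proof, of a result on distance independence by Fabiański et al. [13]. The way we exchange intersecting shortest paths is familiar from work on balls and Voronoi diagrams in planar graphs [2, 3].

### 1.3 Organization

Section 2 collects definitions and cited results. Section 3 proves the embedding theorem. Sections 4 and 5 turn it into a logical formula and an algorithm. Section 6 proves hardness, Section 7 gives the dynamic program, and Section 8 concludes.

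## 2 Preliminaries

### 2.1 Definitions

Graphs are simple; loops and parallel edges produced by a construction are discarded at its end. Distance in $H$ is written $d_H$. Embeddings are in the sphere. A face of a connected plane graph is an open disc bounded by a closed walk, and the occurrences of vertices on this walk are its *corners*. A *chord* is an edge drawn through the disc between two corners. A *fan* joins one corner to all the others. Every planar graph with at least three vertices has a completion that is a triangulation.

Let $G^\circ$ be $G$ together with a new vertex $\omega$ adjacent to all others. The strong product $\Gamma\boxtimes K_c$ has $c$ copies of each vertex of $\Gamma$. Two distinct copies are adjacent when their originals are equal or adjacent.

*Territories* for a graph $H$ in a graph $\Gamma$ are nonempty connected sets $T_v\subseteq V(\Gamma)$, one for each $v\in V(H)$, such that:

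- $v\in T_v$ whenever $v$ is also a vertex of $\Gamma$;
- for each edge $uv$ of $H$, the sets $T_u$ and $T_v$ *touch*, meaning that they intersect or are joined by an edge.

Their *load* is the largest number of territories containing a single vertex.

### 2.2 Graph Parameters

A planar graph of diameter at most $d$ has treewidth at most $3d+1$ [18]. In time $2^{\mathrm{poly}(d)}n$ one can find a tree decomposition of that width or determine that none exists [1].

The weak $r$-coloring number of a planar graph is $O(r^3)$ [19]. Taking weak reachability sets with $r=2d$ gives the following statement, which is all we need.

**(W)** There is $q=O(d^3)$ such that, in every planar graph, each vertex $v$ has a set $W(v)$ of at most $q$ vertices within distance $2d$ of it, and any two vertices $u,v$ at distance at most $2d$ are joined by a shortest path meeting $W(u)\cap W(v)$.

### 2.3 Courcelle's Theorem

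An $\mathrm{MSO}_2$ formula may quantify over vertices, edges, and sets of either. Such a formula $\varphi$ can be evaluated on an $n$-vertex graph of treewidth $w$, with given values for its free set variables, in time $f(|\varphi|,w)\,n$ for a computable function $f$ [5].

## 3 Embedding Completions into Graph Products

The quantities $h,p,\tau,\mu,c$ introduced in this section are computable from $d$ and bounded by $2^{\mathrm{poly}(d)}$.

### 3.1 Hubs

**Lemma 1.** *There is $h\ge2$ such that every planar graph $H$ of diameter at most $d$ has a nonempty set $S$ of at most $h$ vertices with*
$$\min_{s\in S}\bigl(d_H(u,s)+d_H(s,v)\bigr)\le d\qquad\text{for all distinct }u,v.$$

*Proof.* Start with any single vertex. While some pair $(u_i,v_i)$ violates the inequality, add $Z_i=W(u_i)\cup W(v_i)$ to $S$. This repairs the pair, so the sets $Z_i$ are distinct.

Let $k=(d+1)^{2q}+1$. After more than $2q\,(2q)!\,k^{2q}$ rounds, the sunflower lemma [12] would give $k$ of these sets whose pairwise intersections all equal one set $Z$. Two of them, with indices $i<j$, would satisfy $d_H(u_i,s)=d_H(u_j,s)$ for all $s\in Z$. By (W), a shortest path from $u_i$ to $v_j$ contains some $s\in Z$. Then $d_H(u_j,s)+d_H(s,v_j)\le d$, although $s$ was added before round $j$. This contradiction bounds the number of rounds. ∎

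From now on, a *hub set* of a planar graph $H$ is a set $S$ of at most $h$ vertices, pairwise within distance $d$, such that every vertex is within distance $d$ of $S$. The *profile* of $v$ is the vector $(d_H(v,s))_{s\in S}$. Its entries are at most $2d$.

**Lemma 2.** *At most $p=(hq(2d+1)+1)^q$ different profiles occur.*

*Proof.* By (W), the profile of $v$ is determined by the set $W(v)\cap\bigcup_{s\in S}W(s)$ and the distances from $v$ to its members. ∎

Let $H'$ be a planar graph with $S\subseteq V(H')\subseteq V(H)$. For $x'\in V(H')$ and $x\in V(H)$, write $x'\preceq x$ if $d_{H'}(x',s)\le d_H(x,s)$ for every hub $s$. A *slot* is an ordered pair of equal or adjacent vertices.

We say that $H'$ *emulates* $H$ if, for every slot $(x,y)$ of $H$, there is a slot $(x',y')$ of $H'$ with $x'\preceq x$ and $y'\preceq y$, where $x'=x$ if $x\in V(H')$. In particular, no surviving vertex gets farther from any hub, so $S$ remains a hub set. Emulation is transitive, and every completion of $H$ emulates $H$.

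### 3.2 Cells

Fix an embedding of $H$. A *cell* is a face of a connected subgraph of $H$ that has no hub inside it. For a hub $s$, let $m_s$ be the least distance from a corner of the cell to $s$. The *type* of a corner $x$ is the set of hubs $s$ with $d_H(x,s)=m_s$. Vertices inside the cell have distance at least $m_s+1$ from each $s$, and we give them the empty type.

A *tripod* consists of corners $x_1,x_2,x_3$ and hubs $s_i\in\mathrm{type}(x_i)$ such that, for all $i\ne j$, either $s_i\notin\mathrm{type}(x_j)$ or $s_j\notin\mathrm{type}(x_i)$.

In the next two lemmas we allow up to two *auxiliary hubs* in addition to $S$. They must lie on the boundary of every cell considered, so that their minima are zero.

**Lemma 3.** *In a family of disjoint cells, at most $\tau=54(h+2)^3(2d+1)^3$ have tripods.*

*Proof.* We start with two observations. First, a shortest path to $s$ from a vertex at distance $m_s$ avoids the open cell, because each of its edges has an end closer than $m_s$ to $s$.

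For the second, consider two cells, possibly equal, that agree in both $m_s$ and $m_t$. Let $x$ be a corner of the first with $s\in\mathrm{type}(x)$, and $y$ a corner of the second with $t\in\mathrm{type}(y)$.

$(*)$ *If a shortest $x$–$s$ path meets a shortest $y$–$t$ path, then $t\in\mathrm{type}(x)$ and $s\in\mathrm{type}(y)$.*

Indeed, at a common vertex $z$,
$$m_s\le d_H(y,s)\le d_H(y,z)+m_s-d_H(x,z).$$
Together with the symmetric inequality, this gives $d_H(x,z)=d_H(y,z)$. Both chains of inequalities are then tight, which proves $(*)$.

Now record for each tripod its hubs, their three minima, and which relations $s_i\in\mathrm{type}(x_j)$ hold. There are at most $\tau/2$ possible records. Suppose that three cells have the same record, and let $U_i$ be the union of shortest paths from their three corners $x_i$ to $s_i$. The sets $U_1,U_2,U_3$ are connected, avoid the three cells, and are disjoint by $(*)$. Replace the contents of each cell by a vertex adjacent to its three tripod corners. This gives a planar graph with a $K_{3,3}$ minor, a contradiction. ∎

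**Lemma 4.** *A cell without a tripod satisfies one of the following.*

1. *Some corner $a$ has every hub in its type.*
2. *Exactly two nonempty types $\alpha,\beta$ occur, and together they contain every hub. The corners split into two clockwise arcs $L,R$. The arc $L$ starts with a corner $a$ of type $\alpha$ and contains all such corners. The arc $R$ starts with a corner $b$ of type $\beta$ and contains all such corners.*

*Proof.* Three pairwise incomparable types $\alpha,\beta,\gamma$ would give a tripod, with hubs from $\alpha\setminus\beta$, $\beta\setminus\gamma$ and $\gamma\setminus\alpha$. Every hub belongs to some type. So, unless case 1 holds, there are exactly two maximal types $\alpha,\beta$, and they cover the hubs.

A further nonempty type, say $\gamma\subsetneq\alpha$, would give a tripod with hubs from $\beta\setminus\alpha$, $\alpha\setminus\gamma$ and $\gamma$.

Finally, suppose that four corners have types $\alpha,\beta,\alpha,\beta$ in cyclic order. Take shortest paths from the first and third to some $s\in\alpha\setminus\beta$, and from the other two to some $t\in\beta$. The paths avoid the cell, so by planarity a path of the first kind meets one of the second. This contradicts $(*)$. Hence the required arcs exist. ∎

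In case 1 we put $b=a$, let $L$ contain all corners, and let $R$ be empty.

Suppose that $H'$ arises from $H$ by emptying some disjoint cells and drawing noncrossing chords in them. A corner of such a cell is a *leader* if, for every hub $s$, it is equal or adjacent in $H'$ to a corner of that cell whose type contains $s$. A leader *covers* a corner or inner vertex $y$ of its cell if its type contains the type of $y$.

**Lemma 5.** *Assume that every emptied cell has a leader. Assume also that, whenever an edge $xy$ is deleted from a cell and $x$ is a corner, $x$ is equal or adjacent in $H'$ to a leader of that cell covering $y$. Then $H'$ emulates $H$, and $y'\preceq y$ whenever $y'$ covers $y$.*

*Proof.* Fix a hub $s$, and let $y'$ cover $y$. If $s\in\mathrm{type}(y)$, put $w=y'$. Otherwise let $w$ be a corner equal or adjacent to $y'$ with $s\in\mathrm{type}(w)$. In both cases
$$d_{H'}(y',w)+d_H(w,s)\le d_H(y,s).\tag{1}$$

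We show $d_{H'}(v,s)\le d_H(v,s)$ for surviving vertices $v$, by induction on $d_H(v,s)$. Let $vy$ be the first edge of a shortest path to $s$. If it survives, apply induction to $y$. Otherwise $v$ is equal or adjacent to a leader $y'$ covering $y$, and we apply (1) and induction to $w$.

Now (1) gives $y'\preceq y$. A slot whose edge survives is emulated by itself, as is a slot $(v,v)$ with $v$ surviving. A deleted edge with an end at a corner is handled by the hypothesis, in either order. A slot consisting of inner vertices is emulated by $(a,a)$, for a leader $a$ of its cell. ∎

If the hypotheses of Lemma 5 hold with auxiliary hubs, which may differ from cell to cell, then they also hold for $S$ alone.

### 3.3 Graphs with Few Components at Each Vertex

**Lemma 6.** *Let $G$ be connected, and suppose that $G-v$ has at most $\nu$ components for every $v$. Let $H$ be a completion of $G$ with a hub set. Then some completion of $G$ emulates $H$ and has territories in $G$ of load $O(\tau(\tau+\nu))$.*

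*Proof.* We may assume that $H$ is a triangulation. Each face of $G$ is divided by chords into triangles, whose adjacencies form a tree. Each subtree determines a cell, which we call a *polygon*.

*Redrawing a polygon without a tripod.* In case 1 of Lemma 4, replace its chords by a fan from $a$.

In case 2, call a corner *exposed* if a chord or side of the polygon joins it to the other arc. The ends of both arcs are exposed. A *pocket* is the part of an arc between two consecutive exposed corners, including both. Chords do not cross, so a chord with both ends in one arc has both ends in one pocket.

Delete all chords. Join $b$ to the exposed corners of $L$, and $a$ to the exposed corners of $R$. These two families include $ab$ and lie on opposite sides of it. Each pocket of $L$ now bounds a region together with $b$. Fill that region with a fan from a corner of type $\alpha$ in the pocket, if there is one, and from $b$ otherwise. Treat the pockets of $R$ symmetrically.

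The corners $a,b$ and all fan centers are leaders. If a deleted chord joined $x\in L$ to $y\in R$, then $x$ is now adjacent to $b$, which covers $y$. If it lay in a pocket, then the fan center of that pocket covers both its ends. So the redrawing meets the hypotheses of Lemma 5. Every new chord has an end of nonempty type.

*Ordering the vertices.* For nonempty $U\subseteq V(G)$, select every face of $G$ incident with at least three vertices of $U$. Also select one face for each pair that is exactly the set of $U$-vertices on some face.

By planarity, the number $e$ of incidences between $U$ and faces of the first kind satisfies $e\le2(|U|+e/3)$, so $e\le6|U|$. The pairs form a simple planar graph on $U$, and contribute at most $6|U|$ further incidences. Thus some vertex of $U$ lies on at most 12 selected faces. Place it last in $U$ and continue with the rest. In the resulting order of $V(G)$, for each vertex $w$:

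- at most 12 faces contain $w$ and two earlier vertices;
- there are at most 12 vertices $u$ such that $u$ is first and $w$ is second on some face.

*Redrawing the faces.* Let $f$ be a face with first vertex $u$ and second vertex $v$. Call $f$ *plain* if it has no tripod when $u,v$ are auxiliary hubs. Redraw a plain face as a single polygon, using these auxiliary hubs. Only corners at $u$ have $u$ in their type, and likewise for $v$. So case 2 applies, and every new chord ends at $u$ or $v$. By Lemma 3, at most $\tau$ faces with a given pair $u,v$ are not plain.

For a face that is not plain, use only the hubs $S$, and root its tree of triangles. Repeatedly choose a lowest node whose remaining subtree has a tripod, and detach that subtree. By Lemma 3 this happens at most $\tau$ times. Split each detached subtree into its root triangle and at most three child polygons. Thus at most $4\tau$ chords divide the face into triangles and polygons without tripods. Keep these chords and redraw those polygons.

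Perform all redrawings simultaneously. By Lemma 5 the result emulates $H$.

*Territories.* Start with $T_w=\{w\}$ for all $w$. For each face $f$, let $J_f$ be its boundary walk with one corner of its first vertex $u$ omitted. Add $J_f$ to $T_u$. If $f$ is plain, also add it to $T_v$.

If $f$ is not plain, add $J_f$ to the territories of the ends of the kept chords, and of the corners $a,b$ of each redrawn polygon. Each pocket spans an interval of the boundary walk of $f$, and the intervals of one polygon are internally disjoint. If a pocket contains its fan center, add its interval to that center's territory. For the at most two intervals per polygon that contain the omitted corner, add $J_f$ instead.

All territories are connected, and the territories of the ends of each edge touch. A face adds each corner of $J_f$ to $O(\tau)$ territories.

To bound the load at $w$, apply Euler's formula to $G$ and $G-w$. It shows that the number of corners at $w$, minus the number of faces at $w$, is one less than the number of components of $G-w$. The plain faces on which $w$ is second put $w$ into at most 12 territories besides its own. There are at most $12\tau+12$ other faces on which $w$ is not first. On these faces, and those on which it is first, $w$ has at most $12\tau+12+\nu$ corners that are not omitted. The bound follows. ∎

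### 3.4 Moving Components

A completion may connect the many components at a cut vertex to many different parts of $G$. Territories realizing those edges would all pass through the cut vertex. We therefore remove most such components and later reattach them at a few slots.

A *lens* for a vertex set $P$ is a planar graph on $P$ and two new *poles* $a^*,b^*$, which are equal or adjacent. Identifying the poles with a slot of another planar graph preserves planarity, since this glues along an edge or a vertex, possibly after contracting $a^*b^*$.

**Lemma 7.** *Let $H$ be a completion of $G$ with hub set $S$. Let $X$ be empty, or let $G$ be connected and $X$ a single vertex. Suppose that we are given $\mu=6(2d+1)(h+\tau+2)$ components of $G-X$ disjoint from $S$.*

*Then there are a nonempty union $Z$ of components of $G-X$ disjoint from $S$, a completion $H_1$ of $G-Z$ emulating $H$, and a slot $(a,b)$ of $H_1$, with the following properties.*

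1. *Each component $P\subseteq Z$ has a lens $M\supseteq G[P]$ whose poles form a hub set of $M$, and for all $z\in P$ and $s\in S$,*
$$\min\bigl\{d_M(z,a^*)+d_{H_1}(a,s),\ d_M(z,b^*)+d_{H_1}(b,s)\bigr\}\le d_H(z,s).\tag{2}$$
2. *If $X\ne\emptyset$, then $X=\{a\}$, the set $Z$ is one of the given components, and $M$ contains $za^*$ for every edge $za$ of $G$ with $z\in Z$.*

*Proof.* Triangulate $H$ and fix $s_0\in S$. Contracting the given components yields a planar, hence 6-colorable, graph. So we can choose $h+\tau+2$ of them that are pairwise nonadjacent in $H$ and equally distant from $s_0$. Delete these, and let $O$ be the remaining component of $H$ that contains $s_0$. The equal distances ensure that each chosen component has a neighbor in $O$.

Consider a face of $H[O]$ with a vertex inside it. List the edges entering it from its boundary in cyclic order. Consecutive edges lie on a common triangle, so their inner ends are equal or adjacent. All these inner ends belong to chosen components, and therefore to the same one. It follows that the chosen components lie in distinct faces of $H[O]$.

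At most $h+1$ of these faces have a vertex of $S\cup X$ inside. The others are cells with $X$ on their boundary. Treat the vertex of $X$, if any, as an auxiliary hub. By Lemma 3, one of these cells has no tripod. Let $Z$ be its set of inner vertices.

The vertices of $Z$ outside its chosen component have no neighbors outside $Z$, so they form whole components of $G$. If $G$ is connected, there are none.

Take $a,b,L,R$ from Lemma 4. If $X\neq\emptyset$, only corners at its vertex have that vertex in their type. We can thus name the arcs so that $X=\{a\}$ and all corners at $a$ lie in $L$.

Obtain $H_1$ by replacing the contents of the cell by a fan from $a$. Both $a$ and $b$ are leaders. The cell had no chords, since $H[O]$ is induced, so Lemma 5 applies. It shows that $H_1$ emulates $H$, that $a\preceq x$ for $x\in L$, and that $b\preceq x$ for $x\in R$.

Cut out the original cell, regarding its corners as distinct vertices. Contract $L$ to $a^*$ and $R$ to $b^*$, putting $b^*=a^*$ if $R$ is empty. Following a shortest path from $z$ to a hub up to its first corner proves (2), and shows that $z$ is within distance $d$ of a pole. To obtain the lens for a single component $P$, contract the other vertices of $Z$ into neighbors, one at a time. No distance increases. ∎

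**Lemma 8.** *There is $c=2^{\mathrm{poly}(d)}$ with the following property. Let $H$ be a completion of $G$ with hub set $S$, and suppose that either*

- *(a) $\Gamma=G^\circ$ and $r\in S$, or*
- *(b) $\Gamma=G-S$ is connected and $r\in V(\Gamma)$.*

*Then $G$ has a completion $H'$ in which no distance to a hub is larger than in $H$. Moreover, $H'$ has territories in $\Gamma$ of load at most $c$, with $r\in T_s$ for all $s\in S$.*

*Proof.* We use induction on $|V(\Gamma)|$.

*Removing components.* While the current graph has $\mu$ components disjoint from $S$, apply Lemma 7 with $X=\emptyset$. This never happens in case (b). Then make the remaining graph connected by adding fewer than $\mu+h$ edges of its current completion. Let $Y$ consist of $S$, $r$, and the ends of the added edges.

Process the vertices $a$ of this graph in breadth-first order from $r$, skipping those already removed. While deleting $a$ leaves $\mu$ components disjoint from $Y$, apply Lemma 7 to them with $X=\{a\}$. Removed vertices are farther from $r$ than $a$ is, so no processed vertex is removed later.

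Let $G_0$ be the remaining graph. Deleting any one vertex of $G_0$ leaves at most $\mu+|Y|$ components. Let $\Gamma_0$ be $\Gamma$ without the removed vertices. It is connected: in case (a) it contains $\omega$, and in case (b) each removed component was attached at a single vertex.

*Embedding what remains.* Lemma 6 gives a completion $H_0$ of $G_0$ that emulates all the earlier completions, with territories in $G_0$ of load $c_0=O(\tau\mu)$. Replace each territory that meets $Y$ by all of $\Gamma_0$. The other territories use neither a hub nor an added edge. We obtain territories in $\Gamma_0$ of load at most $(|Y|+1)c_0$, with $r\in T_s$ for every hub $s$.

*Choosing slots.* Each removed component $P$ came with a slot $(a,b)$. By emulation, $H_0$ has a slot $(a',b')$ with $a'\preceq a$ and $b'\preceq b$.

If $P$ was attached at $a$, then $a'=a$. Only the profile of $b'$ in $H_0$ matters, so by Lemma 2 we can use at most $p$ different vertices $b'$ for each $a$. Simultaneously add the old territory $T_a$ to each of the corresponding territories $T_{b'}$. These sets touch, so connectivity is preserved. The load grows by a factor of at most $p+1$.

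For the components removed with $X=\emptyset$, we can likewise use at most $p^2$ slots in total. Replace the territories of their ends by $\Gamma_0$. The load is now at most $(p+1)(|Y|+1)c_0+2p^2$. Since $|Y|=O(\mu)$, this has a bound $c=2^{\mathrm{poly}(d)}$.

*Reattaching.* For each removed component $P$, choose $r_P\in P$, adjacent in $G$ to $a$ if $P$ was attached at $a$. Let $G_P$ be the spanning subgraph of its lens formed by $G[P]$, the edge between the poles if they are distinct, and the edges in part 2 of Lemma 7. Apply case (b) inductively to $G_P$ and its lens, with the poles as hubs and with root $r_P$. The host $G[P]$ is smaller than $\Gamma$, because $r\notin P$.

Glue the resulting lens to $H_0$ at $(a',b')$. Doing so for all $P$ gives a completion $H'$ of $G$. By (2), no distance to a hub has increased.

Merge the territories of the poles into $T_{a'}$ and $T_{b'}$. The former contain $r_P$, and the latter contain its neighbor $a$ or $\omega$, so the unions are connected. The territories obtained by induction lie in the sets $P$, which are disjoint from each other and from $\Gamma_0$. Hence the loads do not accumulate, and the total load is at most $c$. ∎

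**Theorem 9.** *If $G$ has a completion of diameter at most $d$, then it has one that is a minor of $G^\circ\boxtimes K_c$, where $c=2^{\mathrm{poly}(d)}$. The branch set of each vertex can be chosen to contain the first copy of that vertex.*

*Proof.* Take $S$ from Lemma 1 and apply Lemma 8(a). The new completion still satisfies the inequality of Lemma 1, so its diameter is at most $d$.

For each vertex $w$ of $G^\circ$, give distinct copies of $w$ to the territories containing it, giving the first copy to $T_w$ when $w\ne\omega$. The territories become disjoint connected sets in the product, and territories that touch become adjacent sets. ∎

## 4 Logical Expression

We work in $G^\circ\boxtimes K_c$ with a free set variable $V_1$, holding the first copies of the vertices of $G$. The edges of the product within $V_1$ form a copy of $G$.

Quantify over an edge set $C$, to be contracted, and an edge set $D$, to be kept. Let $\mathrm{conn}(x,y,C)$ be the usual formula saying that $x$ and $y$ are joined by a possibly trivial path in $C$. For $u,v\in V_1$ define
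$$\mathrm{link}(u,v)\equiv u\ne v\wedge\Bigl(uv\in E\ \vee\ \exists x,y:\ xy\in D\wedge\mathrm{conn}(u,x,C)\wedge\mathrm{conn}(v,y,C)\Bigr).$$

Let $\mathrm{planar}$ say that the graph $(V_1,\mathrm{link})$ has no $K_5$ or $K_{3,3}$ minor. This needs only quantification over vertex sets. Finally, put
$$\mathrm{diam}_d\equiv\forall w_0,w_d\in V_1\ \exists w_1,\dots,w_{d-1}\in V_1:\ \bigwedge_{i=1}^{d}\bigl(w_{i-1}=w_i\vee\mathrm{link}(w_{i-1},w_i)\bigr).$$

**Lemma 10.** *The product satisfies $\exists C,D:(\mathrm{planar}\wedge\mathrm{diam}_d)$ if and only if $G$ has a completion of diameter at most $d$.*

*Proof.* If the formula holds, then $(V_1,\mathrm{link})$ is such a completion. Conversely, take the minor from Theorem 9. Let $C$ consist of spanning trees of its branch sets, and let $D$ contain one connecting edge for each edge of the minor. ∎

## 5 Fixed-Parameter Tractability of Diameter Improvement

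**Theorem 11.** *One algorithm solves Planar Diameter Improvement in time $f(d)\,n$, for a computable function $f$.*

*Proof.* Reject if the treewidth of $G$ exceeds $3d+1$. Otherwise add $\omega$ to every bag of a tree decomposition, and replace each vertex by its $c$ copies. As in [11], this gives a tree decomposition of the product, here with bags of size at most $c(3d+3)$. Apply Courcelle's theorem to the formula of Lemma 10. ∎

## 6 Hardness for Unbounded Diameter

**Theorem 12.** *Planar Diameter Improvement is NP-complete, even for 3-connected graphs whose faces have length three or four. Under the Exponential Time Hypothesis it has no $2^{o(d)}n^{O(1)}$-time algorithm.*

*Proof.* Membership in NP is clear. We reduce from 3-SAT with three distinct variables per clause.

*The formula.* Repeat each clause three times. Replace the occurrences of each variable by fresh variables, linked by a cycle of implications. Each variable now occurs in one 3-clause and two 2-clauses, and with both signs. Two clauses share at most one variable. The number $m$ of clauses is linear in the original number.

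*An arrangement of lines.* Represent clauses by pairwise nonparallel lines and variables by points, so that a point lies on a line exactly when the variable occurs in the clause. To do this, give the $i$th 3-clause the line $y=ix+i^2$. Place the variables on their lines one at a time, and draw the line of a 2-clause once both its points are placed. Each unwanted incidence or parallelism excludes at most one position, so integer coordinates of polynomial magnitude suffice.

Surround all intersection points by a convex closed curve. It meets the lines in $2m$ *terminals*, and the two terminals of each line are opposite in the cyclic order. Let $A$ be the plane graph formed by the curve and the parts of the lines inside it.

For a line $\ell$, let $\sigma_\ell(v)\in\{-1,0,1\}$ tell on which side of $\ell$ the vertex $v$ lies. Give the edge $uv$ the positive length
$$3\sum_\ell|\sigma_\ell(u)-\sigma_\ell(v)|.$$
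Each edge of the curve has length 6, and each line has total length $6(m-1)$. A walk between the terminals of $\ell$ that leaves $\ell$ has length at least $6m$, because every sign, including $\sigma_\ell$, varies by at least two. Now add 2 to the length of one edge of each 2-clause line.

*Variables.* Replace each variable point by a face bounded by four unit edges. The two lines in which the variable has the same sign attach to one pair of opposite corners. The third line attaches to the other pair. This respects the cyclic order of the six incident edges. Subdivide all edges into unit edges, and call the result $A'$.

Choosing one diagonal in each of these quadrilaterals amounts to choosing a truth assignment: a literal is true when the diagonal joins the two attachments of its line. The shortest route along a line with $j$ true literals has length $6m-j$. Every other route between its terminals has length at least $6m$. Terminals that are not opposite are within $6(m-1)$ along the curve. Therefore:

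$(\dagger)$ *All terminals are within distance $6m-1$ of each other exactly when the assignment satisfies the formula.*

*Filling the other faces.* In each other face of $A'$, of length $k$, draw $6m$ concentric $k$-cycles. Join vertex $i$ of each cycle to vertices $i$ and $i+1$ of the preceding one, starting from the boundary. Join a central vertex to the last cycle.

A path between terminals through a central vertex is longer than $6m$. Every other new edge changes the index by at most one modulo $k$, so any other excursion into the face can be replaced by a boundary walk that is no longer. Hence $(\dagger)$ remains true in the resulting graph $A''$.

Every vertex of $A''$ is within $6m+1$ of $A'$. Every vertex of $A'$ is within $6m$ of a terminal, and terminals are pairwise within $6m$. So $A''$ has diameter at most $\lambda=40m$.

*Making the terminals extreme.* For each terminal choose its own triangular face $v_1v_2v_3$, with $v_3$ the terminal. For $i=4,\dots,3\lambda+3$, insert $v_i$ into the face $v_{i-3}v_{i-2}v_{i-1}$ and join it to these three vertices.

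This *spike* creates no shortcuts, and all its new vertices are within $\lambda$ of $v_3$. Its tip has distance $\lambda$ from $v_3$, and $\lambda+1$ from $v_1$ and $v_2$. The distance between two tips is thus $2\lambda$ plus the distance between their terminals. Any two vertices that are not in two different spikes are within $2\lambda$.

Let $G$ be the final graph, and let $d=2\lambda+6m-1$. The faces of $G$ are triangles and vertex-disjoint induced quadrilaterals. Any two faces meet in at most a vertex or an edge, so $G$ is 3-connected and its embedding is unique. A completion can therefore only add at most one diagonal to each quadrilateral. Adding a diagonal never increases a distance. By $(\dagger)$, a completion of diameter at most $d$ exists exactly when the formula is satisfiable.

The construction takes polynomial time and has $d=O(m)$. The last claim follows because, under the hypothesis, 3-SAT cannot be solved in time subexponential in the number of clauses [16]. ∎

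Since these graphs have unique embeddings, the variant with a prescribed embedding is NP-complete as well.

## 7 Dynamic Programming Algorithm

We now search for the solution of Theorem 9 directly. Take a nice tree decomposition of $G$ of width at most $3d+1$, with $O(dn)$ nodes and empty root and leaf bags. Write $X_x$ for the bag at node $x$, and $V_x$ for the union of the bags at or below $x$.

For the solution $H$ and its territories, the sets
$$B_x=\{v: T_v\cap(X_x\cup\{\omega\})\ne\emptyset\}$$
form a tree decomposition of $H$ on the same tree. They satisfy $X_x\subseteq B_x$ and $|B_x|\le t$, where $t=c(3d+3)$.

We test planarity with compressed certificates [10, 14]. Given a planar graph $J$ and a vertex set $B$, one can compute in polynomial time a graph $J^*$ of size $O(|B|)$ containing $B$, with the following property: gluing any graph to $J$ along $B$ gives a planar graph exactly when gluing it to $J^*$ does.

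### 7.1 Local Picture of a Completion

A *partial solution* at $x$ is a planar graph containing $G[V_x]$. Its additional vertices are *placeholders* for vertices outside $V_x$. It has a numbered *boundary* of at most $2t$ vertices, including $X_x$ and all placeholders.

Each vertex carries a vector in $\{0,\dots,d\}^h$, its claimed profile. A coordinate is *justified* at a vertex if it is zero there or smaller at a neighbor. We require all coordinates to be justified at non-boundary vertices, and allow at most $p$ different vectors among those vertices.

The *local picture* of a partial solution records:

- for each boundary vertex, its name if it lies in $X_x$, and otherwise whether it is a placeholder or a *past* vertex, meaning one in $V_x\setminus X_x$;
- the vectors and justified coordinates of the boundary vertices;
- a compressed planarity certificate for the boundary;
- the vectors of the non-boundary vertices, with multiplicities capped at two.

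We compute pictures from the leaves upward, starting with the empty picture.

- At an introduce node, a placeholder becomes the introduced vertex and receives its edges of $G$ within the bag.
- At a forget node, the forgotten vertex becomes past.
- At a join node, two pictures are glued along their entire boundaries. Names and vectors must agree. A past vertex may be identified only with a placeholder, and remains past. Two identified placeholders remain a placeholder. Justifications are combined and multiplicities are added.

At every node we close the set of pictures under four further operations: renumbering the boundary, adding a placeholder with any vector, adding an edge between boundary vertices, and removing a fully justified past vertex from the boundary. After each operation we test the certificate for planarity and compress it again.

We accept a picture at the root if its boundary is empty, each coordinate is zero at exactly one vertex, and every two distinct vertices have a coordinate whose values sum to at most $d$. The capped multiplicities suffice to test this.

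### 7.2 Analysis

**Theorem 13.** *Given an $n$-vertex planar graph $G$ and an integer $d$, one can find a completion of diameter at most $d$, or determine that none exists, in time $2^{2^{\mathrm{poly}(d)}}n$.*

*Proof.* An accepted picture describes a completion of $G$, because every placeholder has been identified with a vertex of $G$. By justification, the $i$th coordinate of a vertex bounds its distance to the unique vertex where that coordinate is zero. The acceptance test therefore guarantees diameter at most $d$.

Conversely, take the solution $H$ above and give each vertex its true profile, repeating a hub if there are fewer than $h$. At each node $x$, use the boundary $B_x$ and the edges of $H$ contained in the sets $B_y$ at or below $x$. Passing from a child $y$ to its parent $x$ needs only the boundary $B_x\cup B_y$. A vertex of $B_y\setminus B_x$ is past at $x$ and has all its edges, so it is fully justified and can leave the boundary. Lemma 2 bounds the number of vectors. Thus the operations produce an accepted picture.

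There are $2^{\mathrm{poly}(t,h,p,d)}=2^{2^{\mathrm{poly}(d)}}$ possible pictures per node, and the work at a node is polynomial in this number. Storing one derivation for each picture lets us recover the completion within the same time. ∎

## 8 Conclusion

Planar Diameter Improvement is NP-complete, and has an explicit linear-time algorithm for each fixed diameter. The product embedding applies even though an arbitrary solution may not fit into the product: it is enough that every solution can be exchanged for one that does.

A gap remains between our doubly exponential upper bound and the singly exponential lower bound. Apart from the estimates for $h$ and $p$ in Lemmas 1 and 2, the embedding loses only polynomial factors. Polynomial bounds in those two lemmas would therefore give time $2^{\mathrm{poly}(d)}n$.

## References

[1] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.

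[2] S. Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. *ACM Trans. Algorithms* 15, 2019.

[3] V. Chepoi, B. Estellon, Y. Vaxès. Covering planar graphs with a fixed number of balls. *Discrete Comput. Geom.* 37, 2007.

[4] N. Cohen, D. Gonçalves, E. J. Kim, C. Paul, I. Sau, D. M. Thilikos, M. Weller. A polynomial-time algorithm for Outerplanar Diameter Improvement. *J. Comput. Syst. Sci.* 89, 2017.

[5] B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85, 1990.

[6] B. Courcelle, G. Sénizergues. The obstructions of a minor-closed set of graphs defined by a context-free grammar. *Discrete Math.* 182, 1998.

[7] I. J. Dejter, M. R. Fellows. Improving the diameter of a planar graph. Manuscript, 1993.

[8] M. de Oliveira Oliveira. On supergraphs satisfying CMSO properties. *Log. Methods Comput. Sci.* 17(4), 2021.

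[9] R. G. Downey, M. R. Fellows. *Parameterized Complexity*. Springer, 1999.

[10] D. Eppstein, Z. Galil, G. F. Italiano, T. H. Spencer. Separator based sparsification I: Planarity testing and minimum spanning trees. *J. Comput. Syst. Sci.* 52, 1996.

[11] D. Eppstein, E. Havvaei. Parameterized leaf power recognition via embedding into graph products. *Algorithmica* 82, 2020. arXiv:1810.02452.

[12] P. Erdős, R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35, 1960.

[13] G. Fabiański, Mi. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. *STACS*, 2019.

[14] Z. Galil, G. F. Italiano, N. Sarnak. Fully dynamic planarity testing with applications. *J. ACM* 46, 1999.

[15] P. A. Golovach, C. Requilé, D. M. Thilikos. Variants of plane diameter completion. *IPEC*, 2015.

[16] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.

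[17] D. Lokshtanov, M. de Oliveira Oliveira, S. Saurabh. A strongly-uniform slicewise polynomial-time algorithm for the embedded planar diameter improvement problem. *IPEC*, 2018.

[18] N. Robertson, P. D. Seymour. Graph minors III: Planar tree-width. *J. Combin. Theory Ser. B* 36, 1984.

[19] J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. *European J. Combin.* 66, 2017.
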